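\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\heading}[1]{{\it #1:}}

\begin{document}

\title{Designing Flat Topological Bands with Maximal Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With a view to correlated phases in flat bands of higher Chern number ${\cal C}$, we ask how many internal states $N$ an atom needs for an optical lattice to give it such a band with the largest gap allowed by the $f$-sum rule. For $N\geq2$ we prove that this gap can be approached {\it if and only if} $|{\cal C}|\leq N$. For $|{\cal C}|>N$ a finite fraction of it is lost, however deep or elaborate the lattice. The loss can always be kept below one half: two internal states suffice for this at every ${\cal C}$, with a lowest band that is arbitrarily flat and arbitrarily close to ideal quantum geometry, even at zero net flux.
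\end{abstract}

\maketitle

Most proposals for fractional quantum Hall states without a magnetic field start from a band of non-zero Chern number ${\cal C}$~\cite{bergholtz,review}. The band should be narrow, and its quantum geometry should resemble the ``ideal'' geometry of the lowest Landau level~\cite{ideal}. Its gap should also be large, because the gap limits the interaction strength that can be used without mixing bands. Onishi and Fu showed that, at given mass and density, the $f$-sum rule puts a ceiling on this gap~\cite{onishi,batra}. Landau levels reach the ceiling. It is natural to ask when a flat band produced by light alone can do the same.

Cooper and Moessner designed topological bands by viewing the optical coupling of $N$ internal states as a tight-binding model in reciprocal space~\cite{cm}. Their lattices reproduce Landau levels as $N\to\infty$. They also obtained Chern bands with no net flux in real space, and lowest bands with any $|{\cal C}|<N$; in their example with ${\cal C}=2$ and $N=4$ the gap is about $4.5$ bandwidths. Later work has shown that few states suffice when $|{\cal C}|=1$~\cite{nascimbene,sommer,burba}. In particular, Sommer and Cooper found a two-state lattice whose lowest band is flat and ideal in the adiabatic limit~\cite{sommer}. Ideal flat bands of higher Chern number are known in graphene multilayers, which have a Dirac kinetic term~\cite{multilayer}. For the parabolic kinetic energy of an atom, exact ideality is impossible at finite lattice depth~\cite{ingham}, so the question is what can be approached.

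In this paper we find the exact number of internal states needed to approach the maximal gap with a flat band. First, we construct lattices that do so for every $|{\cal C}|\leq N$, at any fixed $N\geq2$. Second, we show that the same construction gives arbitrarily flat and nearly ideal bands for $|{\cal C}|>N$, with more than half of the maximal gap. In both cases the net flux can be chosen freely. Finally, we strengthen the Onishi--Fu bound for all narrow bands with $|{\cal C}|>N$, which shows that the threshold is sharp.

The construction interleaves $|{\cal C}|$ networks in the plane, each carrying one Landau level. The bound comes from the coherent states of the band. We state both results and then derive them in this order.

An atom of mass $M$ with $N$ optically coupled states has the Hamiltonian
\be
\hat H=\frac{{\bm p}^2}{2M}\hat{\openone}_N+\hat V({\bm r}),
\label{eq:ham}
\ee
with ${\bm r}=(x,y)$. We allow $\hat V$ to be any bounded Hermitian matrix function that is periodic, possibly up to the constant diagonal unitaries which describe momentum offsets between the states~\cite{cm}. The unit cell has area $A$. Suppose that the lowest band $E({\bm q})$ has width $W$, and that a gap $\Delta>0$ separates its top from the rest of the spectrum. Let it have Chern number ${\cal C}\neq0$, and write $C=|{\cal C}|$. Its quantum metric $g$ and Berry curvature $\Omega$ obey $\tr g\geq|\Omega|$, and the mean curvature is $\bar\Omega={\cal C}A/2\pi$. The bound of Ref.~\cite{onishi} is
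\be
\Delta\leq\Delta_*\equiv\frac{2\pi\hbar^2}{MAC}.
\label{eq:of}
\ee
Our results are as follows.

(I) {\it Let $N\geq2$, ${\cal C}\neq0$ and $\varepsilon>0$, and put}
\be
\sigma=\begin{cases}1,& C\leq N,\\[2pt] (C+N-1)/(2C),& C>N.\end{cases}
\ee
{\it There is a periodic $\hat V$ with finitely many Fourier components whose lowest band has Chern number ${\cal C}$ and satisfies}
\be
\frac W\Delta\leq\varepsilon,\quad
\Big|\frac{\Delta}{\Delta_*}-\sigma\Big|\leq\varepsilon,\quad
\max_{\bm q}\frac{\tr g}{|\bar\Omega|}\leq1+\varepsilon .
\label{eq:I}
\ee
{\it The lowest local eigenstate of $\hat V({\bm r})$ can be taken non-degenerate everywhere, with any prescribed integer number $N_\phi$ of flux quanta per cell, including zero.}

(II) {\it There are absolute constants $c,K>0$ such that every lattice (\ref{eq:ham}) with $C>N$ obeys}
\be
\frac{\Delta}{\Delta_*}\leq1-c\left(\frac1N-\frac1C\right)+K\frac W\Delta .
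\label{eq:II}
\ee

The last inequality in (\ref{eq:I}) controls both usual measures of band geometry. The mean of $\tr g-|\Omega|$ is at most $\varepsilon|\bar\Omega|$, and the mean of $|\Omega-\bar\Omega|$ is at most $2\varepsilon|\bar\Omega|$. Together, (I) and (II) show that for $N\geq2$ {\it the limits $W/\Delta\to0$ and $\Delta/\Delta_*\to1$ are compatible exactly when $C\leq N$.} From now on we set $\hbar=2M=1$.

\heading{Interleaved networks} To prove (I), scale lengths so that $A=2\pi/C$. Then $\Delta_*=2$ and $|\bar\Omega|=1$. We use the known device of joining $C$ bands of unit Chern number by a translation that permutes them~\cite{yang,barkeshli}. The difficulty is to fit $C$ independent copies into $N$ internal states without making the atom heavy. Each copy will be a network of vertical sheets joined by thin horizontal wires. The wires carry Peierls phases, as in coupled-wire models~\cite{kane}, and the effective mass is that of a laminated conductor~\cite{milton}.

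Let $s=C$ if $C\leq N$, and $s=N-1$ otherwise. With $\nu=s/C$, we have $\sigma=(1+\nu)/2$ in both cases. There are four small parameters: a period $D$, a junction width $t$, a wire spacing $\ell$ and a cut-off $\delta$. We put $L=2\pi/D$, and require $L/\ell$ to be an integer equal to $1$ modulo $C$. By $o(1)$ we mean a quantity that vanishes, uniformly in ${\bm q}$, when $\delta,\ell,t,D$ are sent to zero in this order at fixed $N$ and $C$.

Divide the plane into vertical slots $mD/C<x<(m+1)D/C$. Call slot $m$ a sheet slot if its residue $\bar m$ modulo $C$ lies in $\{0,\ldots,s-1\}$, and a wire slot otherwise. The core of a sheet slot is the part at distance at least $2t$ from its edges. Choose a smooth $D$-periodic function $0\leq\chi(x)\leq1$, with $\chi'=O(1/t)$, which equals $1$ on the cores and vanishes on wire slots and within $t$ of every slot edge. Choose also a smooth, even function $\eta\geq0$ of period $1$ and mean square $1$, which is non-increasing on $[0,\frac12]$ and vanishes on $[\frac1{4C},\frac12]$. The first network has amplitude
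\be
\varphi({\bm r})=\sqrt{\frac\sigma\nu}\,\chi(x)+\frac{1-\chi(x)}{\sqrt2}\,\eta(y/\ell).
\label{eq:phi}
\ee
Where $\chi=0$ it consists of disjoint wires, the $k^{\rm th}$ centred on $y=k\ell$. Let $w(x)$ be the mean of $\varphi^2$ over $y$. It is bounded above and below by positive constants. Outside a fraction $O(t/D)$ of each period it equals the step function $w_0$, which is $\sigma/\nu$ on sheet slots and $1/2$ on wire slots. These values are chosen so that the averages over $x$ are
\be
\overline{w_0}=1,\qquad \overline{1/w_0}=\frac{\nu^2}{\sigma}+2(1-\nu)=\frac1\sigma .
\label{eq:means}
\ee

We next give the network a unit spinor $n({\bm r})$. Let $e_1,\ldots,e_N$ be the internal states. At distance more than $t$ from the slot edges, take $n=e_{\bar m+1}$ on sheet slots and $n=e_N$ on wire slots. Within $t$ of an edge, let $n$ depend only on $x$ along each wire, and follow a smooth path that is constant near its ends and has $n^\dagger\partial_xn=0$.

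Such a path can join the left spinor to the right spinor times any phase $e^{i\theta}$. Indeed, orthogonal spinors $n_0,n_1$ are joined by $n_0\cos\tau+n_1\sin\tau$, and parallel ones by two such steps, since $N\geq2$. We take $\theta=Dk\ell$ on wire $k$ at the edges $x\in D\mathbb Z$, and $\theta=0$ at all other edges. We then multiply the right half of the path by $e^{-i\theta}$, which leaves a phase jump at the edge and does not alter $nn^\dagger$. Since $DL=2\pi$, these choices can be made periodic under $(D,0)$ and $(0,L)$.

The full lattice has basis vectors
\be
{\bm a}_1=(D/C,\,L/C),\qquad{\bm a}_2=(0,L),
\ee
and hence the required cell area. Let $(\varphi_j,n_j)$ be the translate of $(\varphi,n)$ by $j{\bm a}_1$, for $j=0,\ldots,C-1$. Translation by ${\bm a}_1$ shifts the slots by one, and the wires by $\ell/C$ modulo $\ell$. Wires of different networks are therefore disjoint, and near a slot edge only wires are present. Inside a slot the $s$ sheets use different internal states. If $s<C$, the remaining networks use $e_N$, which no sheet uses. Thus {\it wherever two networks overlap, their spinors are constant and orthogonal.}

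Let $\Theta_j$ be the indicator function of the set $\varphi_j>\delta$. The optical coupling is
\be
\hat V={\cal V}\hat{\openone}_N+\sum_j\Theta_j\Big(\frac{\nabla^2\varphi_j}{\varphi_j}-|\nabla n_j|^2-{\cal V}\Big)n_jn_j^\dagger ,
\label{eq:V}
\ee
where $\nabla n_j$ is evaluated away from the phase jumps. This is bounded and periodic. As the depth ${\cal V}\to\infty$, the states of finite energy are $\psi=\sum_j\varphi_jf_jn_j$, with $f_j=0$ where $\Theta_j=0$. Orthogonality removes all cross terms between networks. Using $n_j^\dagger\nabla n_j=0$ and integrating by parts, we find
\be
\langle\psi|\hat H|\psi\rangle=\sum_j\int\varphi_j^2|\nabla f_j|^2,\quad
\langle\psi|\psi\rangle=\sum_j\int\varphi_j^2|f_j|^2 .
\ee
We analyse this limit first and return to finite ${\cal V}$ below.

A Bloch state of momentum ${\bm q}$ is determined by its component $f=f_0$ on the strip $0<x<D$. This satisfies $f(x,y+L)=e^{iq_yL}f(x,y)$ and, because of the phase jump,
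\be
f(D,y)=e^{iD(q_x-k\ell)}f(0,y)\quad\mbox{on wire }k.
\label{eq:bc}
\ee
The energies and Bloch overlaps of the full lattice are those of this scalar problem. Its Brillouin zone, however, is $C$ times larger than that of one network, so its Chern numbers are $C$ times larger too.

\heading{Landau-level limit} Write $\|f\|^2=D^{-1}\int\varphi^2|f|^2$, integrated over $[0,D]\times[0,L]$, and ${\cal E}[f]=\|\nabla f\|^2$. We claim that the two lowest eigenvalues are
\be
E_0({\bm q})=\sigma+o(1),\qquad E_1({\bm q})=3\sigma+o(1).
\label{eq:levels}
\ee

For the upper bounds we use coordinates adapted to the network,
\be
X=\sigma\!\int_0^x\!\frac{dx'}{w_0(x')},\quad Y=y+[1-\chi(x)]\,\ell\,\xi(y/\ell).
\ee
Here $\xi$ is smooth, has period $1$, and obeys $\xi(y)=-y$ for $|y|\leq\frac14$. By (\ref{eq:means}), $X(D)=D$. On the cores $Y=y$, while $Y=k\ell$ on wire $k$ wherever $\chi=0$. The vector ${\bm R}=(X,Y)$ differs from ${\bm r}$ by a periodic function of size $O(D)$, and its gradient is uniformly bounded once $\ell\leq t$. Averaging over a rectangle of size $D\times\ell$ gives
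\be
\overline{\varphi^2|\nabla X|^2}=\sigma+o(1),\quad\overline{\varphi^2|\nabla Y|^2}=\sigma+o(1),
\label{eq:cond}
\ee
and $\nabla X\cdot\nabla Y=O(\ell/t)$.

For a fixed smooth function $F$ of compact support, define
\be
\begin{split}
f^0(x,y)&=e^{-iX(Y-q_x)}F(Y-q_x),\\
f_{\bm q}(x,y)&=\sum_{m\in\mathbb Z}e^{iq_ymL}f^0(x,y-mL).
\end{split}
\label{eq:trial}
\ee
This obeys both boundary conditions, and for small $D$ its terms do not overlap. To make it vanish where $\varphi\leq\delta$, multiply it by a smooth step in $\varphi/\delta$ that rises between $1$ and $2$. The gradient of the step has squared norm at most a constant times $D^{-1}\int_{\delta<\varphi<2\delta}|\nabla\varphi|^2$, which tends to zero with $\delta$. Equations (\ref{eq:means}) and (\ref{eq:cond}) then give
\be
\begin{split}
\|f_{\bm q}\|^2&=\int|F|^2dy+o(1),\\
{\cal E}[f_{\bm q}]&=\sigma\int\big(|F'|^2+y^2|F|^2\big)dy+o(1).
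\end{split}
\ee
This is a harmonic oscillator with levels $\sigma,3\sigma,\ldots$, so the min--max principle gives the upper bounds in (\ref{eq:levels}).

For the lower bounds, take any admissible $f$ with $\|f\|=1$ and ${\cal E}[f]\leq4$. On the strip $|y-k\ell|<\ell/2$, let
\be
h({\bm r})=h_k(x)\equiv\frac1{\ell w(x)}\int\varphi^2f\,dy ,
\ee
the integral being taken across that strip. Since $\varphi$ does not increase away from $y=k\ell$, the Cauchy--Schwarz inequality gives $\varphi^2|f(x,y)-f(x,k\ell)|^2\leq\ell\int\varphi^2|\partial_yf|^2dy$. The weighted mean is the best constant approximation, so
\be
\|f-h\|\leq\ell\,\|\partial_yf\| .
\label{eq:poincare}
\ee
Differentiating the definition of $h_k$, we have
\[
\ell w\,h_k'=\int\varphi^2\partial_xf\,dy+2\int\varphi\,\partial_x\varphi\,(f-h_k)\,dy .
\]
With (\ref{eq:poincare}) this shows that $\|\partial_xh\|\leq\|\partial_xf\|+O(\ell/t)$.

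Now let $F(y)$ be the mean of $f(x,y)$ over those $x\in[0,D]$ that lie in cores. There $\varphi^2=\sigma/\nu$, so
\be
\sigma\int_0^L|F'|^2dy\leq\|\partial_yf\|^2+o(1).
\label{eq:lowy}
\ee
Let $F_k$ be the mean of $F$ over the $k^{\rm th}$ strip, and $\bar F$ the step function with these values. Then $\int|F-\bar F|^2dy=O(\ell^2)$. The number $F_k$ is also the mean of $h_k$ over the cores, and $h_k$ inherits the condition (\ref{eq:bc}). Continuing $h_k$ in $x$ by that condition and integrating $h_k'$ over one period, we see that both
\[
|e^{iD(q_x-k\ell)}-1|\,|F_k|\quad\mbox{and}\quad\max_{0\leq x\leq D}|h_k(x)-F_k|
\]
are bounded by
\[
\int_0^D|h_k'|\,dx\leq\Big(D\,\overline{1/w}\int_0^Dw|h_k'|^2dx\Big)^{1/2}.
\]
We square these bounds and sum over $k$. The second, together with (\ref{eq:poincare}), gives
\be
\|f-\bar F\|=o(1),\qquad\int_0^L|F|^2dy=1+o(1).
\label{eq:mass}
\ee
The first, together with (\ref{eq:lowy}), gives
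\be
\sigma\!\int_0^L\!\Big[|F'|^2+\frac4{D^2}\sin^2\frac{D(y-q_x)}2\,|F|^2\Big]dy\leq{\cal E}[f]+o(1).
\ee
The integrand has period $L$, so we may integrate over $|y-q_x|<L/2$ and drop the boundary condition on $F$. On this interval the potential is at least $4(y-q_x)^2/\pi^2$, and it tends to $(y-q_x)^2$ locally uniformly as $D\to0$. The eigenvalues of the left-hand side therefore tend to $\sigma,3\sigma,\ldots$. The map $f\mapsto F$ is linear and by (\ref{eq:mass}) nearly preserves norms. Applying min--max to the image of the two lowest eigenfunctions completes the proof of (\ref{eq:levels}).

Thus $W=o(1)$ and $\Delta=\sigma\Delta_*+o(1)$. To find the Chern number, take $F$ in (\ref{eq:trial}) close to the oscillator ground state. The energy of $f_{\bm q}$ is then below $E_1$, so its overlap with the true ground state never vanishes. The two families of states therefore have the same Chern number. The trial state is periodic under $q_y\to q_y+2\pi/L$, and is multiplied by $e^{-iq_yL}$ under $q_x\to q_x+2\pi/D$. This phase winds once. One network thus has Chern number $\pm1$, and the full lattice has $\pm C$. A mirror reflection selects the sign.

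\heading{Quantum geometry} Consider the energy as a form on the periodic parts of the Bloch functions. A complex shift ${\bm\kappa}$ of ${\bm q}$ changes it by at most $2|{\bm\kappa}|\,\|f\|\,{\cal E}^{1/2}+|{\bm\kappa}|^2\|f\|^2$. By (\ref{eq:levels}) and analytic perturbation theory~\cite{kato}, $E_0$ is then analytic and bounded in a complex neighbourhood of the real ${\bm q}$ plane, uniformly in all the small parameters. Since $E_0-\sigma=o(1)$ for real ${\bm q}$, Vitali's theorem gives $\nabla_{\bm q}^2E_0=o(1)$.

We can also shift the momentum by multiplying $f$ with $e^{i{\bm\kappa}\cdot{\bm R}}$. Second-order perturbation theory in ${\bm\kappa}$ then gives the sum rule
\be
(E_1-E_0)\tr\tilde g\leq\|f\nabla X\|^2+\|f\nabla Y\|^2-\tfrac12\nabla^2_{\bm q}E_0 .
\ee
Here $f$ is the normalised ground state, and $\tilde g$ is the quantum metric computed with ${\bm R}$ in place of ${\bm r}$. By (\ref{eq:mass}) we may replace $f$ on the right by $\bar F$, which is constant on each $D\times\ell$ rectangle. By (\ref{eq:cond}) the right-hand side is then $2\sigma+o(1)$. The square roots of $\tr g$ and $\tr\tilde g$ differ by at most $\max|{\bm R}-{\bm r}|=O(D)$. Hence $\tr g\leq1+o(1)$ at every ${\bm q}$. We now fix $D,t,\ell,\delta$ so that (\ref{eq:I}) holds with $\varepsilon/2$ in place of $\varepsilon$.

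\heading{Finite depth and net flux} The energy form of (\ref{eq:V}) increases with ${\cal V}$. Its resolvents at a large negative energy therefore decrease strongly to that of the limiting problem, extended by zero on the excluded states~\cite{simon}. At fixed ${\bm q}$ they are compact, so they converge in norm, and Dini's theorem makes this uniform over the Brillouin zone. Moreover ${\bm p}^2\leq\hat H+{\rm const}$, independently of ${\cal V}$. The band projectors are thus uniformly analytic in ${\bm q}$, and their derivatives converge too. The width, gap, metric and Chern number all converge, and we may fix a finite ${\cal V}$.

The same quantities are continuous under uniformly bounded changes of $\hat V$ that are small in mean square. This is because in two dimensions the resolvent maps square-integrable functions to bounded ones. We make three such changes. We first smooth $\hat V$ and perturb it so that its lowest eigenvalue is simple everywhere, which is possible because degeneracies have codimension three. We next insert a skyrmion of any required charge into the lowest local eigenstate, within a disc of arbitrarily small area. This sets $N_\phi$. Finally we approximate the result uniformly by a Hermitian trigonometric polynomial, which preserves $N_\phi$. This proves (I).

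\heading{Coherent states} We turn to (II), for an arbitrary lattice (\ref{eq:ham}). The idea is that a flat band with a nearly maximal gap contains a $C$-dimensional space of states, every one of which has nearly the same Gaussian density. With fewer than $C$ components this is impossible.

Scale lengths so that $\Delta=4$, and shift energies so that the band occupies $[0,W]$. Then $\gamma\equiv\Delta/\Delta_*=AC/\pi$. We may assume $W\leq1$, since otherwise (\ref{eq:II}) follows from (\ref{eq:of}) when $K\geq4c$. All constants implied by $O(\cdot)$ below are absolute.

Let $P$ project on the band, and put $Q=1-P$ and $z=x+iy$. States in the band are sections of a line bundle over the Brillouin zone, on which $P\bar zP$ acts as a Cauchy--Riemann operator. After a mirror reflection if necessary, its index is $+C$. By the Riemann--Roch theorem on a torus, $P(\bar z-\bar z_0)P$ is then onto for every complex $z_0$, and its kernel ${\cal K}(z_0)$ has dimension exactly $C$. These are the known coherent states of a Chern band~\cite{okuma,li}. They are smooth sections, so they remain in the domain of $\hat H$ after multiplication by any polynomial in ${\bm r}$.

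We need to know that they cannot all be too small. Specifically, for some $z_0$ an orthonormal basis $\psi_j$ of ${\cal K}(z_0)$ obeys
\be
\frac1C\sum_{j=1}^C\|(z-z_0)\psi_j\|^2\geq\frac{AC}\pi=\gamma ,
\label{eq:spread}
\ee
where the norm is now the usual one on the plane.

To see this, note that lattice translations map the spaces ${\cal K}(z_0)$ to one another. They therefore form a vector bundle over the real-space unit cell, the Fourier--Mukai transform of the band. For a line bundle of degree $C>0$ on a torus, this transform has rank $C$ and Chern number of magnitude one~\cite{mukai}. Let $\psi_j'$ be the part of $\partial\psi_j/\partial\bar z_0$ orthogonal to ${\cal K}(z_0)$. The kernels depend holomorphically on $\bar z_0$, so the trace of their Berry curvature is $2\sum_j\|\psi'_j\|^2$, up to a fixed sign. Its integral over the cell is $2\pi$, so at some $z_0$ we have $\sum_j\|\psi_j'\|^2\leq\pi/A$. Differentiating the equation for $\psi_j$ gives $P(\bar z-\bar z_0)\psi_j'=\psi_j$, and hence
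\[
C=\sum_j\langle(z-z_0)\psi_j|\psi'_j\rangle .
\]
The Cauchy--Schwarz inequality now yields (\ref{eq:spread}). We move the origin to this $z_0$.

Let $\psi\in{\cal K}(0)$ be normalised, with density $\rho=\psi^\dagger\psi$. Define
\be
S^2=\langle z\psi|\hat H|z\psi\rangle+\langle\bar z\psi|\hat H-4|\bar z\psi\rangle .
\ee
Both terms are non-negative, because $\hat H\geq0$ and $\bar z\psi=Q\bar z\psi$. For a real function $\zeta({\bm r})$, the double commutator $[\zeta,[\hat H,\zeta]]=2|\nabla\zeta|^2$ gives
\be
\langle\zeta\psi|\hat H|\zeta\psi\rangle=\int\rho|\nabla\zeta|^2+\int\zeta^2\re(\psi^\dagger\hat H\psi).
\label{eq:ims}
\ee
Taking $\zeta=x$ and $\zeta=y$, we obtain
\[
S^2=4-4\|z\psi\|^2+2\re\langle\bar z\psi|Q\bar zP\hat H\psi\rangle .
\]
The operator $Q\bar zP$ conserves ${\bm q}$, and on the band $\hat H$ multiplies by $E({\bm q})\in[0,W]$. Thus $\|Q\bar zP\hat H\psi\|\leq W\|\bar z\psi\|$, and
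\be
0\leq S^2\leq4-(4-2W)\|z\psi\|^2 .
\ee
In particular $\|z\psi\|^2\leq2$. Let $\mathbb E$ denote the uniform average over normalised $\psi\in{\cal K}(0)$. From (\ref{eq:spread}) and $\gamma\leq1$,
\be
\mathbb E\,S^2\leq4(1-\gamma)+2W .
\label{eq:S}
\ee

\heading{Gaussian densities} We now show that $S$ and $W$ control the deviation of $u=\pi e^{r^2}\rho$ from unity. For every $\lambda>0$,
\be
{\rm area}\{r<1:\ |u-1|>\lambda\}=O\Big(\frac{S+W}\lambda\Big).
\label{eq:weak}
\ee
The lattice may have structure on arbitrarily fine scales, so no bound on the derivatives of $\rho$ is available. We combine two ideas from elsewhere. A nearly saturated gap inequality implies an approximate Gaussian integration-by-parts formula~\cite{courtade}. A function whose gradient is the divergence of something small is nearly constant, as in Allard's constancy lemma~\cite{allard,dpr}.

Let $\zeta$ be real and smooth, with $\zeta$ and $\nabla\zeta$ bounded. Polarising (\ref{eq:ims}) between $\zeta$ and each coordinate gives
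\begin{multline}
2\!\int\!\rho\,[(\partial_x+i\partial_y)\zeta-2z\zeta]+2\!\int\! z\zeta\re(\psi^\dagger\hat H\psi)\\
=\langle\zeta\psi|\hat H|z\psi\rangle+\langle\bar z\psi|\hat H-4|\zeta\psi\rangle .
\label{eq:polar}
\end{multline}
Since $0\leq Q(\hat H-4)Q\leq\hat H$, the Cauchy--Schwarz inequality and (\ref{eq:ims}) bound the modulus of the right-hand side by
\[
\sqrt2\,S\Big(\int\rho|\nabla\zeta|^2+\int\mu\,\zeta^2\Big)^{1/2},\qquad\mu=|\psi|\,|\hat H\psi| .
\]
Here $\int\rho=1$, $\int\mu\leq W$ and $\int r\mu\leq\sqrt2\,W$. We take real and imaginary parts of (\ref{eq:polar}), and apply the Riesz representation theorem in the weighted norm just displayed. This gives vector fields ${\bm b}_i$ and functions $d_i$, independent of $\zeta$, such that
\be
\int\rho\,(\partial_i\zeta-2r_i\zeta)=\int({\bm b}_i\cdot\nabla\zeta+d_i\zeta),\quad i=1,2,
\label{eq:stein}
\ee
with $\int(|{\bm b}_i|+|d_i|)=O(S+W)$.

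Now take $\zeta$ to be $\pi e^{r^2}$ times a test function supported in $r<3$. On that disc, in the sense of distributions,
\be
\partial_iu=\nabla\cdot\tilde{\bm b}_i-\tilde d_i ,
\label{eq:du}
\ee
where $\tilde{\bm b}_i=\pi e^{r^2}{\bm b}_i$ and $\tilde d_i=\pi e^{r^2}(d_i+2{\bm r}\cdot{\bm b}_i)$. We set these to zero outside the disc, so their $L^1$ norms are also $O(S+W)$. Fix a smooth radial function $\beta$ of unit integral, supported in $r<1$, and define
\[
{\bm\Gamma}({\bm r})=\frac{\bm r}{2\pi r^2}\int_{r'>r}\beta\,d^2r' .
\]
This is supported in the unit disc, and its divergence is $\delta^2({\bm r})-\beta$. For $r<2$, therefore,
\be
u-\beta*u=\sum_{i,j}(\partial_j\Gamma_i)*\tilde b_{ij}-\sum_i\Gamma_i*\tilde d_i .
\label{eq:cz}
\ee
Each $\Gamma_i$ is integrable. Each $\partial_j\Gamma_i$ is a smoothly truncated second derivative of $(2\pi)^{-1}\ln r$, plus a bounded function of compact support. By the Calder\'on--Zygmund theorem~\cite{stein}, the convolution of such a kernel with a function $b$ exceeds $\lambda$ in modulus on an area $O(\lambda^{-1}\int|b|)$. We apply this to (\ref{eq:cz}) after mollifying both sides, and then remove the mollifier. This proves (\ref{eq:weak}) with $\beta*u$ in place of $1$.

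It remains to show that $\beta*u=1+O(S+W)$ for $r<1$. Its gradient there is $O(S+W)$ by (\ref{eq:du}). To find its value at the origin, use the vector field
\[
{\bm\zeta}({\bm r})=e^{r^2}\frac{\bm r}{2\pi r^2}\int_{r'<r}\big(\pi\beta-e^{-r'^2}\big)\,d^2r' .
\]
It is smooth and equals ${\bm r}/2r^2$ for $r>1$, so its components are allowed in (\ref{eq:stein}). It satisfies $\nabla\cdot{\bm\zeta}-2{\bm r}\cdot{\bm\zeta}=\pi e^{r^2}\beta-1$. Putting $\zeta=\zeta_i$ in (\ref{eq:stein}) and summing over $i$ gives $(\beta*u)(0)-1=O(S+W)$. This proves (\ref{eq:weak}).

\heading{Counting internal states} The number $N$ enters only now. Write $\psi=\sum_jv_j\psi_j$, with $v$ a unit vector in $\mathbb C^C$. At each point $u-1=v^\dagger Gv$, where
\[
G_{jk}=\pi e^{r^2}\psi_j^\dagger({\bm r})\psi_k({\bm r})-\delta_{jk}.
\]
The $C$ spinors $\psi_j({\bm r})$ lie in $\mathbb C^N$, so $G$ has at least $m=C-N$ eigenvalues equal to $-1$. If the other $N$ eigenvalues sum to $T$, then
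\be
\begin{split}
\mathbb E\,(u-1)^2&=\frac{(\tr G)^2+\tr G^2}{C(C+1)}\\
&\geq\frac{(T-m)^2+T^2/N+m}{C(C+1)}\geq\frac{C-N}{C(N+1)},
\end{split}
\label{eq:var}
\ee
the last step being a minimisation over $T$.

A real quadratic polynomial in Gaussian variables has fourth moment at most $81$ times the square of its second moment~\cite{janson}. The same holds for $v^\dagger Gv$, because the length and direction of a standard Gaussian vector are independent. Choose $\lambda$ so that $2\lambda^2$ equals the last member of (\ref{eq:var}). The Paley--Zygmund inequality then shows that, at every point, $|u-1|>\lambda$ with probability at least $1/324$. Averaging (\ref{eq:weak}) over $\psi$ therefore gives $\lambda=O(\mathbb E\,S+W)$. With (\ref{eq:S}),
\be
\frac14\Big(\frac1N-\frac1C\Big)\leq\lambda^2=O(1-\gamma+W).
\ee
Since $\Delta=4$ in these units, this is (\ref{eq:II}).

These results settle which flat Chern bands of an optical lattice can approach the sum-rule limit. Because (II) assumes only the form (\ref{eq:ham}), it also applies to single-valley continuum models of twisted semiconductors with $N$ layers of equal mass and local tunnelling. Two questions remain open. For $C>N$ we have shown that the best gap of a flat band lies strictly between $\Delta_*/2$ and $\Delta_*$, but we have not found its value, and the constant $c$ supplied by our proof is small. Also, the lattices in (I) are deep and have structure far below the magnetic length, and we have not estimated how many momentum transfers a given $\varepsilon$ requires. They establish what is attainable with $N$ internal states, and so provide a benchmark for designs that use only a few laser beams.

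\begin{thebibliography}{99}

\bibitem{bergholtz} E. J. Bergholtz and Z. Liu, Int. J. Mod. Phys. B {\bf 27}, 1330017 (2013).

\bibitem{review} N. R. Cooper, J. Dalibard, and I. B. Spielman, Rev. Mod. Phys. {\bf 91}, 015005 (2019).

\bibitem{ideal} R. Roy, Phys. Rev. B {\bf 90}, 165139 (2014); J. Wang, J. Cano, A. J. Millis, Z. Liu, and B. Yang, Phys. Rev. Lett. {\bf 127}, 246403 (2021).

\bibitem{onishi} Y. Onishi and L. Fu, Phys. Rev. X {\bf 14}, 011052 (2024); arXiv:2306.00078.

\bibitem{batra} N. Batra and D. E. Feldman, arXiv:2407.17603.

\bibitem{cm} N. R. Cooper and R. Moessner, Phys. Rev. Lett. {\bf 109}, 215302 (2012); arXiv:1208.4579.

\bibitem{nascimbene} S. Nascimbene and J. Dalibard, {\it Emergence of a Landau level structure in dark optical lattices}, arXiv:2412.15038.

\bibitem{sommer} O. E. Sommer and N. R. Cooper, arXiv:2509.01481.

\bibitem{burba} D. Burba, D. Borodinas, and G. Juzeli\=unas, arXiv:2606.00207.

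\bibitem{multilayer} P. J. Ledwith, A. Vishwanath, and E. Khalaf, Phys. Rev. Lett. {\bf 128}, 176404 (2022); J. Wang and Z. Liu, Phys. Rev. Lett. {\bf 128}, 176403 (2022).

\bibitem{ingham} J. Ingham, H. Mahalingam, and R. Queiroz, arXiv:2611.34937.

\bibitem{yang} S. Yang, Z.-C. Gu, K. Sun, and S. Das Sarma, Phys. Rev. B {\bf 86}, 241112(R) (2012).

\bibitem{barkeshli} M. Barkeshli and X.-L. Qi, Phys. Rev. X {\bf 2}, 031013 (2012).

\bibitem{kane} C. L. Kane, R. Mukhopadhyay, and T. C. Lubensky, Phys. Rev. Lett. {\bf 88}, 036401 (2002).

\bibitem{milton} G. W. Milton, {\it The Theory of Composites} (Cambridge University Press, 2002), Chap. 9.

\bibitem{kato} T. Kato, {\it Perturbation Theory for Linear Operators} (Springer, 1976), Chap. VII.

\bibitem{simon} B. Simon, J. Funct. Anal. {\bf 28}, 377 (1978).

\bibitem{okuma} N. Okuma, arXiv:2405.11796.

\bibitem{li} Q. Li, J. Dong, P. J. Ledwith, and E. Khalaf, arXiv:2407.02561.

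\bibitem{mukai} S. Mukai, Nagoya Math. J. {\bf 81}, 153 (1981).

\bibitem{courtade} T. A. Courtade, M. Fathi, and A. Pananjady, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 55}, 777 (2019).

\bibitem{allard} W. K. Allard, Proc. Sympos. Pure Math. {\bf 44}, 1 (1986).

\bibitem{dpr} G. De Philippis and F. Rindler, Ann. Math. {\bf 184}, 1017 (2016); for a quantitative form see D. Bate and J. Weigt, arXiv:2501.02948.

\bibitem{stein} E. M. Stein, {\it Singular Integrals and Differentiability Properties of Functions} (Princeton University Press, 1970), Chap. II.

\bibitem{janson} S. Janson, {\it Gaussian Hilbert Spaces} (Cambridge University Press, 1997), Chap. 5.

\end{thebibliography}

\end{document}
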